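# Polynomial runtime bounds for integer loops beyond periodic rational eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polynomial runtime bounds are known to be computable for terminating twn-loops, and more generally for solvable loops in which every eigenvalue has a rational power. We prove such bounds for a much larger class of solvable loops with arbitrary polynomial guards. It includes all solvable loops with real eigenvalues and all diagonalisable linear updates. We also prove them for every terminating affine loop with a convex guard, with no condition on the matrix. For linear loops in $d$ variables the optimal degree is exactly $\max(1,\lfloor d/2\rfloor)$. Finally, we give a linear loop whose terminating inputs admit no polynomial bound.

## 1. Setting and results

We study loops

$$\textbf{while }\varphi(x)\textbf{ do }x\leftarrow f(x),\qquad x\in\mathbb Z^d,$$

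where $\varphi$ is a Boolean combination of atoms $g_1>0,\dots,g_s>0$ with $g_i\in\mathbb Z[x]$.

The loop is *solvable* if the variables split into blocks, each updated by an integer matrix applied to that block plus integer polynomials in later blocks. Its *eigenvalues* are those of these matrices. *Twn-loops* are the case of blocks of size one. A *linear loop* has an affine update and a conjunction of linear inequalities as its guard.

Put $\|x\|=\max(2,|x_1|,\dots,|x_d|)$. The *exit times* and the *runtime* of $x$ are

$$E(x)=\{n\in\mathbb N:\varphi(f^n(x))\text{ is false}\},\qquad \operatorname{rt}(x)=\min E(x)\in\mathbb N\cup\{\infty\}.$$

A set $X\subseteq\mathbb Z^d$ is *invariant* if $f(X)\subseteq X$. Examples are $\mathbb Z^d$ and the update-invariants of [2]. The loop *terminates on $X$* if $\operatorname{rt}$ is finite on $X$.

### Previous results

- Hark, Frohn and Giesl [1] compute, for every twn-loop, a polynomial bound valid on all terminating inputs. It is linear for linear twn-loops.
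- Lommen, Meyer and Giesl [2, Theorem "Bound on Stabilization Threshold"] give refined explicit polynomial bounds for twn-loops that terminate on an update-invariant.
- The strongest extension I know is due to Lommen, Meyer and Giesl [3]. It covers *prs-loops*, the solvable loops in which every eigenvalue has a rational power, and gives logarithmic bounds for a subclass.
- For linear loops with arbitrary eigenvalues, Hosseini, Ouaknine and Worrell [4] decide termination over $\mathbb Z$, without bounding the runtime. Linear bounds hold when a multiphase ranking function exists [5]. Constant runtime over $\mathbb R$ and $\mathbb Q$ is decidable for real eigenvalues [6].
- D'Costa et al. [7] bound the runtime of linear updates when the guard is compact and all real inputs terminate.

### New results

Every solvable loop has computable closed forms (see [3, §2.1])

$$g_i(f^n(x))=\sum_{\lambda\in\Lambda}\sum_k c_{i\lambda k}(x)\,n^k\lambda^n\qquad(n\ge n_0\ge1,\ x\in\mathbb R^d).\tag{1}$$

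The $c_{i\lambda k}$ are polynomials with algebraic coefficients. The finite set $\Lambda$ of occurring bases consists of nonzero products of eigenvalues, so its elements are algebraic integers.

Let $\Delta=\max(1,\max\deg c_{i\lambda k})$. Let $D$ be the largest degree over $\mathbb Q$ of a base that occurs with some $k\ge1$, and let $D=0$ if there is none. Put

$$\tau(x)=\|x\|^{\Delta D}\ \text{ if }D\ge1,\qquad \tau(x)=\log_2\|x\|\ \text{ if }D=0.$$

**Definition.** The loop is *tame* if, for each $i$ and each $\rho>0$, the nonzero terms of (1) with $|\lambda|=\rho$ either all have $k=0$, or all have $\lambda/|\lambda|$ a root of unity.

The following loops are tame, whatever their guard:

- solvable loops in which every eigenvalue has a real power, including all twn-loops, all prs-loops and all loops with real eigenvalues;
- loops with $f(x)=Ax$ and $A$ diagonalisable over $\mathbb C$.

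For example, the following loop is terminating and tame, but is not a prs-loop:

$$\textbf{while }x_1^2<x_3x_2^2\textbf{ do }(x_1,x_2)\leftarrow(3x_1-4x_2,\ 4x_1+3x_2).$$

A *window of length $N$* is a set of $N$ consecutive natural numbers. A set is *sparse* if it has upper Banach density zero. This means that for every $\varepsilon>0$ there is an $N$ such that every window of length $N$ contains fewer than $\varepsilon N$ of its elements.

**Theorem 1 (dichotomy).** For every solvable loop one can compute $\kappa\in\mathbb N$ such that, for every $x\in\mathbb Z^d$, either $E(x)$ meets every window of length $\|x\|^\kappa$, or $E(x)$ is sparse.

**Theorem 2 (main theorem).**

**(a)** For every tame loop one can compute $\kappa$ with the following properties. If the loop terminates on an invariant set $X$, then $\operatorname{rt}(x)\le\|x\|^\kappa$ for all $x\in X$. Without any termination assumption, this bound holds for all but finitely many terminating inputs.

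**(b)** Let $f$ be any integer affine map. Suppose the loop terminates on an invariant set $X$, and $\{x\in X:\varphi(x)\}$ is the set of integer points of a convex set. Then $\operatorname{rt}(x)\le C\tau(x)$ on $X$, where $C$ is computable from the loop.

**Theorem 3 (optimal degree).** Every linear loop that terminates on $\mathbb Z^d$ satisfies

$$\operatorname{rt}(x)\le C\|x\|^{\max(1,\lfloor d/2\rfloor)}$$

with a computable $C$. For every $d\ge1$, some terminating linear loop has worst-case runtime $\Theta(H^{\max(1,\lfloor d/2\rfloor)})$ on the inputs with $\|x\|\le H$.

**Theorem 4 (a limit).** There is a linear loop with nine variables and one inequality such that, for every $K$, infinitely many inputs satisfy $\|x\|^K<\operatorname{rt}(x)<\infty$.

Theorem 4 shows that the bound of [1] on terminating inputs does not extend to all solvable loops. So tameness cannot be dropped from the last sentence of Theorem 2(a), and termination on all of $X$ cannot be dropped from 2(b).

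As a by-product, we extend the decidability theorem of [4] from polyhedral guards to all convex semialgebraic guards (Corollary 10). Our constants are large, and on twn-loops the explicit bounds of [2, 3] remain preferable in practice.

## 2. Tools

We write $z^h=\prod_j z_j^{h_j}$, and $|\cdot|$ is the maximum norm on vectors. Constants implied by $\ll$ depend only on the loop unless stated otherwise. We use quantifier elimination over $\mathbb R$ and the following theorems.

**Baker** (see [8]). For multiplicatively independent algebraic numbers $\gamma_1,\dots,\gamma_r$, one can compute $c\in\mathbb N$ with $|\gamma^h-1|\ge(2|h|)^{-c}$ for all $h\in\mathbb Z^r\setminus\{0\}$.

**Szemerédi** [9]. For all $\varepsilon>0$ and $\ell$ there is an $N$ such that any $\varepsilon N$ or more elements of a window of length $N$ contain an $\ell$-term arithmetic progression. Such an $N$ can be found by exhaustive search.

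**Doignon** [10]. If any $2^d$ or fewer members of a finite family of convex sets in $\mathbb R^d$ have a common integer point, then all members do.

**Evertse** [11, Theorem 2]. Let $\mathbb K$ be a number field, $S$ a finite set of places containing the infinite ones, $\ell\ge1$ and $\varepsilon>0$. Then there is $C>0$ with the following property. Let $y_1,\dots,y_\ell\in\mathcal O_{\mathbb K}$ have no vanishing nonempty subsum, and let $Y$ be the largest modulus of their conjugates. For every nonempty $T\subseteq S$,

$$\Big(\prod_j\prod_{v\in S}|y_j|_v\Big)\prod_{v\in T}\Big|\sum_jy_j\Big|_v\ \ge\ C\,Y^{-\varepsilon}\prod_{v\in T}\max_j|y_j|_v .$$

Here $|y|_v$ is $|\sigma y|$, $|\sigma y|^2$ or $N(\mathfrak p)^{-\operatorname{ord}_{\mathfrak p}y}$ at real, complex and finite places respectively.

**Khachiyan–Porkolab** [12]. It is decidable whether a convex semialgebraic set defined over $\mathbb Q$ contains an integer point.

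## 3. Leading terms

Fix a solvable loop. As in [4, 13], we describe its oscillation on a torus.

Multiplicative relations among algebraic numbers are computable [14]. Hence we can compute $m\ge1$ and multiplicatively independent algebraic numbers $\gamma_1,\dots,\gamma_r$ of modulus one such that every $\lambda\in\Lambda$ is uniquely of the form

$$\lambda=|\lambda|\,\zeta_\lambda\,\gamma^{v_\lambda},\qquad \zeta_\lambda^m=1,\quad v_\lambda\in\mathbb Z^r.$$

Let $V=\{v_\lambda:\lambda\in\Lambda\}$. Let $\mathbb T$ be the product of $r$ unit circles, which is a point if $r=0$. For $n\in\mathbb N$ write $\gamma^n=(\gamma_1^n,\dots,\gamma_r^n)\in\mathbb T$.

The representation (1) is unique. So every automorphism $\sigma$ of $\overline{\mathbb Q}$ permutes $\Lambda$ and sends $c_{i\lambda k}$ to $c_{i,\sigma\lambda,k}$.

For $x\in\mathbb R^d$ and $0\le a<m$, define

$$F_{i\rho k}(z)=\sum_{|\lambda|=\rho}c_{i\lambda k}(x)\,\zeta_\lambda^a\,z^{v_\lambda}.$$

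This Laurent polynomial is real on $\mathbb T$, since the terms for $\lambda$ and $\bar\lambda$ are conjugate. For $n\ge n_0$ with $n\equiv a\pmod m$,

$$g_i(f^n(x))=\sum_{\rho,k}\rho^nn^kF_{i\rho k}(\gamma^n).$$

Call $i$ *active* if some $F_{i\rho k}$ is not the zero polynomial. In that case let $(\rho,k)$ be the lexicographically largest such pair, and put $F_i=F_{i\rho k}$. Otherwise put $F_i=0$; then $g_i(f^n(x))=0$ for all these $n$.

These notions depend on $(x,a)$. **At time $n$ we always use $a=n\bmod m$.** We write $\|F\|$ for the largest modulus of a coefficient of $F$.

For active $i$, define the remainder $R_i(n)$ by

$$\rho^{-n}n^{-k}g_i(f^n(x))=F_i(\gamma^n)+R_i(n).$$

Each term of $R_i$ comes from a smaller modulus, or from the same modulus and a smaller power of $n$. So there is a computable $\vartheta\in(0,1)$ such that, for $n\ge n_0$ and with computable constants,

$$|R_i(n)|\ll\|x\|^\Delta/n,\qquad\text{and}\qquad |R_i(n)|\ll\|x\|^\Delta\vartheta^n\ \text{ if }k=0.\tag{2}$$

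**Lemma 5.** For every rational $\eta>0$ one can compute $C\ge n_0$ such that $|R_i(n)|<\eta\|F_i\|$ for all $x\in\mathbb Z^d$, all $n\ge C\tau(x)$ and all active $i$.

*Proof.* Write $F_i=\sum_v b_vz^v$ with nonzero $b_v$. Put $\mu_v=(\rho\gamma^v)^m$ and $\beta_v=b_v(\rho\gamma^v)^a$. Then

$$\rho^nF_i(\gamma^n)=\sum_v\beta_v\mu_v^t\quad(n=a+mt),\qquad \beta_v=\sum_{\lambda^m=\mu_v}c_{i\lambda k}(x)\lambda^a.\tag{3}$$

The last sum, as a polynomial in $x$, is fixed by every automorphism that fixes $\mu_v$. So its coefficients lie in $\mathbb Q(\mu_v)$. For a fixed integer $M_0\ge1$, the number $M_0\beta_v$ is therefore a nonzero algebraic integer of $\mathbb Q(\mu_v)$ whose conjugates are $\ll\|x\|^\Delta$. Its norm has modulus at least one, so

$$\|F_i\|\gg|\beta_v|\gg\|x\|^{-\Delta(\deg\mu_v-1)}.$$

If $k\ge1$, then $\mu_v=\lambda^m$ for some $\lambda$ of degree at most $D$, and the first bound in (2) gives the claim. If $k=0$, the second bound shows that $n\ge C\log_2\|x\|$ suffices. ∎

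Call a time $n$ *$\eta$-small* for $x$ if $|F_i(\gamma^n)|<\eta\|F_i\|$ for some active $i$.

**Lemma 6.** For every rational $\varepsilon>0$ one can compute $N$ and a rational $\eta>0$ such that, for every $x\in\mathbb R^d$, each window of length $N$ contains fewer than $\varepsilon N$ times that are $\eta$-small.

*Proof.* Let $\ell=|V|$, and take $N$ from Szemerédi's theorem for density $\varepsilon/(sm)$ and length $\ell$. For $1\le q\le N$, the numbers $\gamma^{qv}$ with $v\in V$ are distinct. So the Vandermonde matrix $W_q=(\gamma^{jqv})_{0\le j<\ell,\,v\in V}$ is invertible. Choose $\eta$ with $|W_qu|\ge\eta|u|$ for all $u$ and all $q\le N$.

Suppose a window contains at least $\varepsilon N$ small times. At least $\varepsilon N/(sm)$ of them have the same residue $a$ and are small because of the same $i$. These contain a progression $n+jq$ with $0\le j<\ell$. Write $F_i=\sum_{v\in V}b_vz^v$. Then

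$$\big(F_i(\gamma^{n+jq})\big)_j=W_q\,(b_v\gamma^{nv})_v.$$

So some $|F_i(\gamma^{n+jq})|$ is at least $\eta\|F_i\|$, a contradiction. ∎

The next lemma is a known consequence of Baker's theorem (compare [7]). We include a short proof.

**Lemma 7.** One can compute $C$ such that, for all $0<\delta\le\frac12$, $z\in\mathbb T$ and $a$, every window of length at least $\delta^{-C}$ contains an $n\equiv a\pmod m$ with $|\gamma^n-z|\le\delta$.

*Proof.* The case $r=0$ is clear. Otherwise consider, on $\mathbb T$,

$$\Phi(w)=\prod_j\Big(\frac{2+w_j+w_j^{-1}}4\Big)^M=\prod_j\Big(1-\frac{|1-w_j|^2}4\Big)^M.$$

Its coefficients are nonnegative and sum to $1$. Its constant coefficient is at least $(2M+1)^{-r}$.

Average $\Phi(\gamma^nz^{-1})$ over $N$ consecutive members of the residue class. Summing geometric series and applying Baker's theorem shows that the average is at least $(2M+1)^{-r}-2(2mM)^c/N$. For $N=4(2mM)^c(2M+1)^r$, this equals $\frac12(2M+1)^{-r}$.

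If $|\gamma^n-z|>\delta$ and $M\ge\delta^{-4}$, then $\Phi(\gamma^nz^{-1})\le\exp(-\sqrt M/4)$. This is less than $\frac12(2M+1)^{-r}$ once $M\ge M_1(r)$. Take $M=\max(M_1(r),\lceil\delta^{-4}\rceil)$. Then every window of length $mN$ contains a suitable $n$, and $mN\le\delta^{-C}$ for a computable $C$. ∎

## 4. Proof of Theorem 1

For $x\in\mathbb R^d$, let $U(x,a)$ be the set of $z\in\mathbb T$ such that

- $F_i(z)\ne0$ for all active $i$, and
- $\varphi$ is false when each atom $g_i>0$ is replaced by $F_i(z)>0$.

Call $x$ *robust* if some $U(x,a)$ is nonempty. The choice of the $F_i$ is a finite case distinction on the vanishing of polynomials in $x$. Hence the relation $z\in U(x,a)$ is effectively semialgebraic, with algebraic coefficients.

**Non-robust points have sparse exit sets.** Given $\varepsilon$, take $N$ and $\eta$ from Lemma 6. By (2), $|R_i(n)|<\eta\|F_i\|$ for all large $n$ and all active $i$. Suppose such an $n$ is not $\eta$-small. Then each active $F_i(\gamma^n)$ is nonzero and has the sign of $g_i(f^n(x))$. Since $\gamma^n\notin U(x,a)$, we get $n\notin E(x)$.

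So every sufficiently late window of length $N$ contains fewer than $\varepsilon N$ exit times. As $\varepsilon$ was arbitrary, $E(x)$ is sparse.

**Robust points have exit sets with bounded gaps.** This part follows the strategy of [7]. Call $\omega\in(0,1]$ a *margin* for $x$ if there are $a$ and $z\in U(x,a)$ with $|F_i(z)|\ge\omega$ for all active $i$. If $x$ is robust, every sufficiently small $\omega$ is a margin.

Fix a margin $\omega$, together with its $a$ and $z$. Each $F_i$ has Lipschitz constant $\ll\|x\|^\Delta$ on $\mathbb T$. By (2), there is a computable $C$ such that every $g_i(f^n(x))$ has the sign of $F_i(z)$ whenever

$$n\equiv a \pmod m,\qquad n\ge C\|x\|^\Delta/\omega,\qquad|\gamma^n-z|\le\omega/(C\|x\|^\Delta).$$

All such $n$ are exit times. By Lemma 7, every window of length at least $(\|x\|/\omega)^{C'}$ contains one, with $C'$ computable.

**Robust integer points have polynomial margins.** By quantifier elimination, "$\omega$ is a margin for $x$" is a Boolean combination of sign conditions on computable polynomials $Q_j\in\mathbb Z[x,\omega]$.

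For $x\in\mathbb Z^d$, each $Q_j(x,\cdot)$ has integer coefficients of modulus at most $\|x\|^{C''}$, with $C''$ computable. By Cauchy's root bound, it is either identically zero or has no root in $\big(0,(1+\|x\|^{C''})^{-1}\big)$. So the truth value of the formula is constant on this interval. If $x$ is robust, it is true near $0$. Hence $\|x\|^{-C''-2}$ is a margin, and Theorem 1 follows. ∎

## 5. Proof of Theorem 2(a)

We need the growth theorem for non-degenerate power sums in a form that is uniform in the coefficients. The constants in this section need not be computable, but they do not enter $\kappa$.

**Lemma 8.** Let $\mathbb K\subset\mathbb C$ be a number field. Let $\mu_1,\dots,\mu_\ell\in\mathcal O_{\mathbb K}$ be nonzero, with no quotient $\mu_j/\mu_{j'}$ ($j\neq j'$) a root of unity. For every $\varepsilon>0$ there is $c$ with the following property. If $H\ge2$, if $\beta_1,\dots,\beta_\ell\in\mathcal O_{\mathbb K}$ are nonzero with all conjugates of modulus at most $H$, and if $t\ge c\log H$, then

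$$\Big|\sum_j\beta_j\mu_j^t\Big|\ge e^{-\varepsilon t}|\mu_1|^t.$$

*Proof.* Let $q=[\mathbb K:\mathbb Q]$. Let $S$ consist of the infinite places and the primes dividing some $\mu_j$. Put $y_j=\beta_j\mu_j^t$. The product formula gives

$$\prod_{v\in S}|y_j|_v\le H^q,\qquad |\beta_j|_v\ge H^{-q}\ \text{ for every }v.$$

All conjugates of the $y_j$ have modulus at most $HB^t$, for a constant $B\ge2$.

First suppose that some subsum vanishes. After temporarily renumbering, let $y_1+\dots+y_p=0$ be a minimal one, so $p\ge2$. By Kronecker's theorem,

$$h=\prod_{v\in S}\max(|\mu_1|_v,|\mu_2|_v)>1,$$

because $h$ is the relative height of $\mu_1/\mu_2$. Apply Evertse's theorem to $y_1,\dots,y_{p-1}$, whose sum is $-y_p$, with $T=S$ and exponent $\varepsilon'$. We obtain

$$H^{qp}\ge C\,(HB^t)^{-\varepsilon'}H^{-q|S|}h^t.$$

This also holds for $p=2$, since then $|y_1|_v=|y_2|_v$ for all $v$. Choosing $\varepsilon'$ with $B^{\varepsilon'}<h$ gives $t=O(\log H)$.

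So for $t\ge c\log H$ with $c$ large, no subsum vanishes. Apply Evertse's theorem to all the $y_j$, with $T=\{v_0\}$, where $v_0$ is the place of the inclusion $\mathbb K\subset\mathbb C$. This gives

$$\Big|\sum_jy_j\Big|_{v_0}\ge C\,H^{-q\ell-q}(HB^t)^{-\varepsilon''}|\mu_1|_{v_0}^t.$$

Take $\varepsilon''$ with $B^{\varepsilon''}\le e^{\varepsilon/2}$, and enlarge $c$. ∎

**Claim.** If the loop is tame, there is $C^*$ such that, for all $x\in\mathbb Z^d$, all $n\ge C^*\tau(x)$ and all active $i$, we have $|R_i(n)|<|F_i(\gamma^n)|$.

Let $(\rho,k)$ be the leading pair for $i$.

If $k\ge1$, tameness gives $v_\lambda=0$ for all bases of modulus $\rho$ that occur for $g_i$. Then $F_i$ is constant, and Lemma 5 with $\eta=1$ applies.

If $k=0$, apply Lemma 8 to $M_0$ times the power sum in (3), with $H\ll\|x\|^\Delta$ and $e^{-\varepsilon}>\vartheta$. This is allowed because the $\mu_v$ are algebraic integers of modulus $\rho^m$ and no quotient $\gamma^{m(v-v')}$ with $v\ne v'$ is a root of unity. Only finitely many tuples $(\mu_v)$ arise as $x$ varies. We get $|F_i(\gamma^n)|\gg e^{-\varepsilon n}$ for $n\ge c'\log\|x\|$. The second bound in (2) now proves the claim.

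The claim takes the place of the stabilization threshold of [1, 2]. From time $C^*\tau(x)$ on, the guard may still oscillate, but $n\in E(x)$ holds exactly when $\gamma^n\in U(x,n\bmod m)$. In particular, a non-robust $x$ has no exit time $n\ge C^*\tau(x)$.

Take $\kappa$ from the proof of Theorem 1, enlarged so that $\kappa\ge\Delta D+1$.

Suppose the loop terminates on an invariant set $X$, and let $x\in X$. Every $f^n(x)$ lies in $X$, so $E(x)$ is infinite. Hence $x$ is robust, and $\operatorname{rt}(x)\le\|x\|^\kappa$ by Section 4.

In general, a terminating input is either robust or satisfies $\operatorname{rt}(x)<C^*\tau(x)$. The last quantity is at most $\|x\|^\kappa$ for all but finitely many $x$. ∎

It follows that the set of terminating inputs of each fixed tame loop is decidable: simulate $\|x\|^\kappa$ steps and consult a finite table. We do not compute this table, so the algorithm is not uniform in the loop.

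## 6. Proof of Theorem 2(b)

Convexity turns an orbit that rarely leaves the guard into an integer orbit that never does. The argument is modelled on the proof of the centerpoint theorem from Helly's theorem.

**Lemma 9.** Let $f$ be affine, let $X$ be invariant, and let $\{x\in X:\varphi(x)\}=G\cap\mathbb Z^d$ with $G$ convex. Suppose that, for some $y\in X$ and $N$, every window of length $N$ contains fewer than $2^{-d}N$ elements of $E(y)$. Then the loop does not terminate on $X$.

*Proof.* For $n\ge0$ put

$$J_n=\{0\le j<N:n+j\notin E(y)\},\qquad P_n=\operatorname{conv}\{f^j(y):j\in J_n\}.$$

There are only finitely many distinct $P_n$. Each $J_n$ omits fewer than $2^{-d}N$ indices, so any $2^d$ of these sets share an index $j$. The corresponding polytopes share the integer point $f^j(y)$. By Doignon's theorem there is an integer point $w\in\bigcap_nP_n$.

Since $f$ is affine, for every $n\ge0$ we have

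$$f^n(w)\in\operatorname{conv}\{f^{n+j}(y):j\in J_n\}\subseteq G.$$

All $f^n(w)$ are integer points. So $w\in X$ and $E(w)=\emptyset$. ∎

Now make the following computable choices, none of which depends on $x$.

1. Take $N$ and $\eta$ from Lemma 6 with $\varepsilon=2^{-d}$.
2. Take $C$ from Lemma 5 for $\eta/2$.
3. Take $\delta\in(0,\frac12]$ such that $|z-z'|\le\delta$ implies $|F(z)-F(z')|\le\eta\|F\|/2$, for all $z,z'\in\mathbb T$ and all Laurent polynomials $F$ with exponents in $V$.
4. Let $N'$ be a window length given by Lemma 7 for this $\delta$.

Let $x\in X$ and $T=\lceil C\tau(x)\rceil$. Suppose that $\operatorname{rt}(x)\ge T+N'+N$.

Take any $n\ge T$. Choose $n'\in[T,T+N')$ with $n'\equiv n\pmod m$ and $|\gamma^{n'}-\gamma^n|\le\delta$. Then $|\gamma^{n'+j}-\gamma^{n+j}|\le\delta$ for all $j$.

Let $0\le j<N$, and suppose $n+j$ is not $\eta$-small. For each active $i$, the values $F_i(\gamma^{n+j})$ and $F_i(\gamma^{n'+j})$ have the same sign and modulus at least $\eta\|F_i\|/2$. By Lemma 5, $g_i$ has the same sign at times $n+j$ and $n'+j$. Inactive $g_i$ vanish at both times. Since $n'+j<\operatorname{rt}(x)$, we conclude that $n+j\notin E(x)$.

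Thus every window of length $N$ starting at or after $T$ contains fewer than $2^{-d}N$ exit times. Lemma 9 with $y=f^T(x)$ contradicts termination on $X$. Hence $\operatorname{rt}(x)<T+N'+N\ll\tau(x)$. ∎

**Corollary 10.** Termination on $\mathbb Z^d$ is decidable for loops with an affine update whose guard defines a convex subset of $\mathbb R^d$.

*Proof.* The set $W$ of non-robust points of $\mathbb R^d$ is effectively semialgebraic over $\mathbb Q$. By Section 4, $W=\{x:E(x)\text{ is sparse}\}$. It is convex, because $E(tx+(1-t)y)\subseteq E(x)\cup E(y)$ for $0\le t\le1$.

Every non-terminating input lies in $W$. Conversely, an integer point of $W$ yields a non-terminating input by Lemma 9. So it suffices to apply the Khachiyan–Porkolab algorithm to $W$. ∎

## 7. Proof of Theorem 3

**Upper bound.** For a linear loop, $\Delta=1$. If $\lambda\ne1$ occurs in (1) with $k\ge1$, then $\lambda$ is a multiple eigenvalue of the update matrix. The square of its minimal polynomial divides the characteristic polynomial, so $2\deg\lambda\le d$. Thus $D\le\max(1,\lfloor d/2\rfloor)$, and Theorem 2(b) applies.

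**Lower bound.** For $d=1$, use a decrementing counter. Unused variables can be added, so it remains to treat $d=2p$.

Take a totally real number field of degree $p$, for example a subfield of a real cyclotomic field. Choose an algebraic integer $\alpha$ that generates it. After adding a large integer, its conjugates $\alpha_j=\sigma_j(\alpha)$ satisfy $\alpha_1>\dots>\alpha_p>0$. On $\mathbb Z[\alpha]^2\cong\mathbb Z^{2p}$, consider the linear loop

$$\textbf{while }\operatorname{Tr}y>0\wedge\operatorname{Tr}z>0\textbf{ do }(y,z)\leftarrow(\alpha(y-z),\ \alpha z).$$

After $n$ steps the state is $(\alpha^n(y-nz),\alpha^nz)$.

The loop terminates on every input. If $z=0$, it stops at once. If $\sigma_1z<0$, the second trace is eventually negative. If $\sigma_1z>0$, the first trace is eventually negative.

For an integer $R\ge1$, the pigeonhole principle gives a nonzero $w\in\mathbb Z[\alpha]$ with coordinates of modulus at most $R$ and $|\sigma_1w|\ll R^{1-p}$. Put $z=w^2$. Then

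$$0<\sigma_1z\ll R^{2-2p},\qquad 0<\sigma_jz\ll R^2\ \text{ for all }j.$$

In particular, the second trace is always positive. Let $y=CR^2$ for a large fixed integer $C$. Since $n(\alpha_j/\alpha_1)^n$ is bounded for $j\ge2$,

$$\alpha_1^{-n}\operatorname{Tr}\big(\alpha^n(y-nz)\big)\ \ge\ y-n\sigma_1z-\sum_{j\ge2}n(\alpha_j/\alpha_1)^n\sigma_jz\ \ge\ \frac y2-n\sigma_1z.$$

So this input has size $O(R^2)$ and runtime at least $y/(2\sigma_1z)\gg R^{2p}$. ∎

For example, $\alpha=2+\sqrt2$ gives a terminating linear loop in four variables with worst-case runtime $\Theta(H^2)$:

$$\textbf{while }y_1>0\wedge z_1>0\textbf{ do }(y,z)\leftarrow(A(y-z),Az),\qquad A=\begin{pmatrix}2&2\\1&2\end{pmatrix}.$$

## 8. Proof of Theorem 4

The loop stores nine consecutive terms $(s_n,\dots,s_{n+8})$ of an integer recurrence with characteristic polynomial

$$(t-5)^3(t^2-6t+25)^3.$$

It advances the recurrence while $s_n\ge0$. Our sequences are modelled on the hardness examples of Ouaknine and Worrell [15]. Steps 1 and 2 are classical continued-fraction arguments from inhomogeneous approximation.

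Write $\mathrm e(y)=e^{2\pi iy}$, and let $\langle y\rangle$ be the distance from $y$ to $\mathbb Z$. Then $4\langle y\rangle\le|\mathrm e(y)-1|\le2\pi\langle y\rangle$.

Let $\lambda=(3+4i)/5=\mathrm e(\theta)$, which is not a root of unity. By Baker's theorem there is $c\ge1$ with

$$\langle Q\theta\rangle\ge(2|Q|)^{-c}\qquad(Q\in\mathbb Z\setminus\{0\}).\tag{4}$$

The convergents $p_j/q_j$ of $\theta$ satisfy $|q_j\theta-p_j|<1/q_{j+1}$ and $q_{j+2}\ge2q_j$. By (4), also $q_{j+1}\le(2q_j)^c$.

Fix $K\ge2$. Implied constants may now depend on $K$. Let $b$ be a sufficiently large convergent denominator, and put

$$H=\lfloor\sqrt b\rfloor,\qquad P=\lceil(\log H)^2\rceil,\qquad\delta=1/(8P).$$

For an integer $u\in(H,2H]$, let $\alpha_u=\arctan(1/u)/\pi$, so that $\mathrm e(\alpha_u)=(u+i)/(u-i)$. Define

$$s_n=5^n(u^2+1)\Big(P^4(n+b)^2\,|\lambda^n-\mathrm e(\alpha_u)|^2-1\Big).$$

This is an integer solution of the recurrence, because

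$$5^n(u^2+1)|\lambda^n-\mathrm e(\alpha_u)|^2=2\cdot5^n(u^2+1)-2\operatorname{Re}\big((3+4i)^n(u-i)^2\big).$$

The input $x_u=(s_0,\dots,s_8)$ has size $O(H^6P^4)$, so $\|x_u\|\le H^7$. Moreover,

$$n\in E(x_u)\iff P^2(n+b)\,|\lambda^n-\mathrm e(\alpha_u)|<1.\tag{5}$$

We will find $u$ with $H^K<\operatorname{rt}(x_u)<\infty$. Since $K$ is arbitrary and $H$ can be arbitrarily large, this proves the theorem.

**Step 1: a condition that prevents early exits.** Let $I$ be the set of convergent denominators in $[b,H^{K+1}]$, so $|I|\ll\log H$. Consider the condition

$$\langle q^*\alpha_u\rangle\ge2/P\quad\text{for all }q^*\in I.\tag{A}$$

Suppose $n\le H^K$ is an exit time. Choose $j$ with $q_j\le P(n+b)<q_{j+1}$. Then $q_j\in I$, and (5) gives

$$\langle q_j\alpha_u\rangle\le q_j\langle n\theta-\alpha_u\rangle+n\langle q_j\theta\rangle<2/P.$$

So (A) implies $\operatorname{rt}(x_u)>H^K$.

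**Step 2: a condition that forces an exit.** Let $j$ be the least even index with $q_j\ge H^{c(K+4)}$. Write $p/q$ and $p'/q'$ for the convergents of index $j$ and $j+1$. Then $qp'-q'p=1$, and $q'\le H^{K'}$ for some $K'$ depending only on $K$. Consider the condition

$$q\alpha_u=h+\xi,\quad q'\alpha_u=h'+\xi'\qquad\text{with }h,h'\in\mathbb Z,\ \ \xi\in[\delta/2,\delta],\ \ \xi'\in[-\delta,0].\tag{B}$$

Assume (B), and put $n=qh'-q'h=q'\xi-q\xi'$. Then $b\le\delta q'/2\le n\le2\delta q'$.

Let $\epsilon=q\theta-p$ and $\epsilon'=q'\theta-p'$. Both have modulus less than $1/q'$, and $q'\epsilon-q\epsilon'=1$. Modulo $1$,

$$n\theta\equiv h'\epsilon-h\epsilon'=\alpha_u-\xi'\epsilon+\xi\epsilon'.$$

Hence $\langle n\theta-\alpha_u\rangle\le2\delta/q'$, and the product in (5) is at most

$$P^2\cdot4\delta q'\cdot4\pi\delta/q'=\pi/4<1.$$

So (B) implies $\operatorname{rt}(x_u)<\infty$.

**Step 3: an exponential sum.** We show that there is $\sigma=\sigma(K)\in(0,1)$ with

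$$\Big|\sum_{H<u\le2H}\mathrm e(Q\alpha_u)\Big|\ll H^{1-\sigma}\qquad\text{for }H^2\le|Q|\le H^{K'+2}.\tag{6}$$

We use van der Corput's test [16, Theorems 5.9, 5.11, 5.13]. It states that if $j\ge2$, $J=2^{j-1}$, and $\psi$ is a smooth real function with $|\psi^{(j)}|\asymp L$ on $[H,2H]$, then

$$\Big|\sum_{H<u\le2H}\mathrm e(\psi(u))\Big|\ll HL^{1/(2J-2)}+H^{1-2/J}L^{-1/(2J-2)}.$$

For $\psi(u)=Q\arctan(1/u)/\pi$, bounded $j$ and large $H$, we may take $L=|Q|H^{-j-1}$. Choose $j\ge2$, bounded in terms of $K$, with $H^{-3/2}\le L\le H^{-1/2}$. The two terms are then at most $H^{1-1/(4J-4)}$ and $H^{1-2/J+3/(4J-4)}$. Both exponents are less than $1$ for $J\ge2$. This proves (6).

**Step 4: some $u$ satisfies both (A) and (B).** Fix $q^*\in I$. Let $Q=k_0q^*+k_1q+k_2q'$, where $k\in\mathbb Z^3$ and $0<|k|\le H$. We check that (6) applies to $Q$.

Clearly $|Q|\le H^{K'+2}$. If $k_1=k_2=0$, then $|Q|\ge b\ge H^2$. Otherwise $Q_1=k_1q+k_2q'$ is nonzero, since $q$ and $q'$ are coprime and exceed $H$. Also $\langle Q_1\theta\rangle\le2H/q$, so (4) gives $|Q_1|\ge H^{K+3}/4$. Hence $|Q|\ge H^{K+3}/4-H^{K+2}\ge H^2$.

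The Erdős–Turán–Koksma inequality [17, Ch. 2] bounds the discrepancy of $H$ points $y_u\in(\mathbb R/\mathbb Z)^3$ by an absolute constant times

$$\frac1H+\sum_{0<|k|\le H}\ \frac{1}{\prod_l\max(1,|k_l|)}\,\Big|\frac1H\sum_u\mathrm e(k\cdot y_u)\Big|.$$

By (6), the points $y_u=(q^*\alpha_u,q\alpha_u,q'\alpha_u)$ therefore have discrepancy $O(H^{-\sigma/2})$.

So the proportion of $u$ satisfying (B) is $\delta^2/2+O(H^{-\sigma/2})$. For each $q^*\in I$, the proportion satisfying both (B) and $\langle q^*\alpha_u\rangle<2/P$ is $(4/P)\,\delta^2/2+O(H^{-\sigma/2})$. The proportion satisfying both (A) and (B) is therefore at least

$$\frac{\delta^2}2\Big(1-\frac{4|I|}P\Big)-O(H^{-\sigma/2}\log H).$$

This is positive for large $H$, since $|I|/P\to0$ and $\delta^2\asymp(\log H)^{-4}$. ∎

## 9. What remains open

The loop of Theorem 4 has non-terminating inputs. We leave open whether a solvable loop that terminates on *all* of $\mathbb Z^d$ can have superpolynomial runtime. By Theorem 2, such a loop can be neither tame nor affine with a convex guard. By Theorem 1, it must have inputs whose exit set is infinite but sparse.
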